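\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\conv}{conv}
\newcommand{\df}{\buildrel\mathrm{def}\over=}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Statement}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\theoremstyle{definition}\newtheorem{Def}[Le]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\title{Bellman function for extremal problems in $\BMO^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The general theory of sharp integral estimates on $\BMO$ of an interval has been confined to the quadratic norm. We treat the $L^p$-based norms for all $p\in[1,\infty)$ and all Borel integral functionals. Whether the oscillation is measured from the average or from the best constant, the Bellman function is a minimum over an explicit family of majorants. In the second case we also obtain it from an explicit recursion and from iterated convex envelopes. For both norms and $p>1$, we characterize the non-negative functionals with finite Bellman function. As an application, we find the best constant in the integral John--Nirenberg inequality for $p>2$ near the critical radius.
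\end{abstract}

\tableofcontents

\section{History of the problem and description of the results}

\subsection{History and formulation of the problem}

Fix an interval $I$ and a number $p\in[1,\infty)$. Write $\av{\vf}{J}$ for the average of a real function $\vf\in L^p(I)$ over a subinterval $J$, and put
$$
\omega_J(\vf)\df\av{|\vf-c_J|^p}{J},\qquad \|\vf\|\df\sup_{J\subset I}\omega_J(\vf)^{1/p}.
$$
There are two customary choices of the \emph{center} $c_J$, and we study both:
\begin{enumerate}
\item[(M)] $c_J=\av{\vf}{J}$, which gives the usual $\BMO^p$ norm;
\item[(C)] $c_J$ minimizes $c\mapsto\av{|\vf-c|^p}{J}$, which gives the norm of Campanato type.
\end{enumerate}
They coincide for $p=2$. Given a Borel function $f\colon\R\to\R$, consider the Bellman function
\begin{equation}\label{bell}
\B_\eps(x_1,x_2;f)\df\sup\big\{\av{f(\vf)}{I}\mid\ \|\vf\|\le\eps,\ x_1\text{ is a center of }\vf\text{ on }I,\ \omega_I(\vf)=x_2\big\}.
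\end{equation}
Here $0\le x_2\le\eps^p$, and we admit those $\vf$ for which $\av{f(\vf)}{I}$ is defined in $[-\infty,+\infty]$.

For $p=2$ this is, after the substitution $x_2\mapsto x_2-x_1^2$, the function studied by Ivanisvili, Osipov, Stolyarov, Vasyunin, and Zatitskiy in~\cite{IOSVZ}. They identified it with the minimal locally concave majorant and constructed it for smooth $f$ such that $f'''$ has finitely many well separated changes of sign. The separation was removed in~\cite{ISVZ1}, and the construction was carried over to other planar domains in~\cite{ISVZ2}. Stolyarov and Zatitskiy~\cite{SZ} proved the description by majorants for rough $f$, and Dobronravov~\cite{Dob} has recently described the structure of minimal locally concave functions on general domains.

These works rely on a condition that involves finitely many averages of fixed functions of $\vf$. For general $p$ the condition $\omega_J\le\eps^p$ is not of this kind. Slavin~\cite{Sl} wrote down the function~\eqref{bell} in case~(M) for $f(t)=e^t$ and observed that it satisfies no apparent differential equation, so that the method gives no way to compute it. The difficulty is mentioned again in the introduction to~\cite{ISVZ2}.

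The sharp results available for $p\ne2$ concern the John--Nirenberg inequality~\cite{JN} in case~(M). Korenovskii~\cite{Kor} and Lerner~\cite{Ler} found the constants in its weak form for $p=1$. For the integral form, let $C(\eps,p)$ be the best constant in
\begin{equation}\label{intJN}
\av{e^{\vf}}{I}\le C(\eps,p)\,e^{\av{\vf}{I}},\qquad\|\vf\|\le\eps,
\end{equation}
and set
\begin{equation}\label{defb}
b\df\omega_{(0,1)}(\log t)^{1/p}.
\end{equation}
By passing to a problem on $A_\infty$ weights, Slavin~\cite{Sl} ($p\le2$) and Slavin and Vasyunin~\cite{SV} ($p>2$) showed that the critical radius in~\eqref{intJN} is $b$. The value of $C(\eps,p)$ was found in~\cite{Sl} for $1<p\le2$ and $(2-p)b\le\eps<b$. For $p>2$ it was left undetermined in~\cite{SV} for every $\eps\in(0,b)$.

\subsection{Description of the results}

Since $\B_\eps(x_1,x_2;f)=\B_1(0,\eps^{-p}x_2;f(x_1+\eps\,\cdot))$, it suffices to find
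$$
\B(z)\df\B_1(0,z;f),\qquad 0\le z\le1.
$$
Clearly, $\B(0)=f(0)$. A \emph{test function} is a function with $\|\vf\|\le1$ that has center $0$ on $I$. We use the notation~\eqref{defb} in both cases.

Let $\psi(t)=t$ in case~(M) and $\psi(t)=|t|^{p-1}\sign t$ in case~(C). Then $c$ is a center on $J$ if and only if $\av{\psi(\vf-c)}{J}=0$. In case~(C) with $p=1$ the centers are the medians, and we use the following convention: this equation must hold for \emph{some} value $\psi(0)\in[-1,1]$, while pointwise inequalities containing $\psi(0)$ must hold for \emph{all} such values.

Our building blocks are the functions
$$
\bar q_h(y)\df|y-h|^p-1+\frac{h^p-1}{h}(y-h),\qquad q_h\df\bar q_h\,\chi_{[0,\infty)},\qquad h>0.
$$
In case~(C) put $H=\{1\}$. In case~(M) let $H$ be a sufficiently large compact interval in $(0,\infty)$ containing $1$ and $1/b$. It depends only on $p$ and is fixed in the proof of Statement~\ref{suff}. Let
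$$
\Theta\df\{\theta=(\sigma,s,h)\mid\ \sigma=\pm1,\ h\in H,\ s\ge-h\},\qquad G_\theta(t)\df q_h(\sigma t-s).
$$
By a \emph{majorant} of $f$ we mean a function $\Psi\ge f$ of the form
\begin{equation}\label{maj}
\Psi(t)=P(t)+\int_\Theta G_\theta(t)\,d\nu(\theta),\qquad P(t)=\alpha+\beta\psi(t)+\gamma|t|^p,
\end{equation}
where $\alpha,\beta,\gamma\in\R$ and $\nu$ is a non-negative Radon measure. For $|t|\le T$ only the compact set $\Theta_T=\{\theta\in\Theta\mid s\le T\}$ contributes to the integral.

Let $0<z<1$. Our results are as follows.
\begin{enumerate}
\item[(a)] \emph{In both cases, for every $p\ge1$ and every Borel $f$, the number $\B(z)$ is the minimum of $\alpha+\gamma z$ over all majorants of $f$} (Theorem~\ref{Ta}).
\item[(b)] \emph{In case~\textup{(C)}, for the same $p$ and $f$, it suffices to test the functional on mixtures of three distributions given by an explicit recursion} (Theorem~\ref{Tb}). \emph{If $f$ is locally bounded, an iteration of convex envelopes eliminates $\nu$ from~\textup{(a)}, leaving three real parameters} (Theorem~\ref{Talg}).
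\item[(c)] \emph{In both cases, if $p>1$ and $f\ge0$, then $\B(z)$ is finite if and only if $\sqrt{f(t)e^{-b|t|}}$ is dominated by a Lipschitz function in $L^2(\R)$} (Theorem~\ref{Tc}).
\item[(d)] \emph{In case~\textup{(M)} with $p>2$, we have $C(\eps,p)=e^{-\eps/b}/(1-\eps/b)$ for all $\eps<b$ sufficiently close to $b$} (Theorem~\ref{Td}).
\end{enumerate}
For upper semicontinuous $f$ of subcritical growth, optimizers exist and $\B(1)=\B(1-)$ (Proposition~\ref{opt}).

Statements~(a) and~(b) are the counterparts, for all $p$, of the two parts of the main result of~\cite{IOSVZ}. Local concavity is replaced by the observation that, once the center is fixed, the $\BMO$ condition amounts to a family of \emph{linear} inequalities for the distribution of $\vf$. We derive them by the rising sun argument that Klemes~\cite{Kl} and Korenovskii~\cite{Kor} used for monotone rearrangements; see~\cite{ASZ} for rearrangements and norms of type~(C). The passage to majorants follows the classical method of moments~\cite{KS}. The proofs of~(c) and~(d) use ideas from renewal theory~\cite{Fe}.

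\section{General principles}

In Section~\ref{s21} we replace the condition $\|\vf\|\le1$ by linear inequalities. In Section~\ref{s22} we solve the resulting problem by duality. The letters $C,C',\dots$ denote positive constants that may change from line to line.

\subsection{Distributions of test functions}\label{s21}

The function $\bar q_h$ is convex, $\bar q_h(0)=0$, and $\bar q_h(h)=-1$. Hence $q_h\le\bar q_h$, and there is $r_h\in(h,\infty]$ such that $q_h<0$ on $(0,r_h)$ and $q_h>0$ on $(r_h,\infty)$. In particular,
\begin{equation}\label{neg}
G_\theta(t)\le0\quad\text{if}\quad\sigma t\le s+h.
\end{equation}

\begin{Def}
A finite non-negative measure $\mu$ on $\R$ with finite $p$-th moment is called \emph{admissible} if $\int G_\theta\,d\mu\le0$ for all $\theta\in\Theta$.
\end{Def}

This condition has a convolution form. Let $k_h$ be the second derivative of $|y-h|^p$ restricted to $y>0$ (so $k_h=2\delta_h$ if $p=1$), and put
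$$
\kappa_h\df\frac{1+(p-1)h^p}{h},\qquad K_h\df\frac{k_h}{\kappa_h},\qquad U(s)\df\int(t-s)_+\,d\mu(t).
$$
Then $q_h''=k_h-\kappa_h\delta_0$. Writing $K\star U(s)=\int K(y)U(s+y)\,dy$, we get
\begin{equation}\label{convform}
\int q_h(t-s)\,d\mu(t)=\kappa_h\big(K_h\star U(s)-U(s)\big).
\end{equation}

\begin{St}\label{nec}
The distribution of a test function is admissible. In case~\textup{(M)} this holds for every choice of $H$.
\end{St}

\begin{proof}
We use the rising sun lemma in the following form (see~\cite{Kl}): if $u\in L^1(I)$ and $\av{u}{I}\le0$, then there are at most countably many disjoint intervals $J_k\subset I$ such that $\av{u}{J_k}=0$ and $u\le0$ a.e.\ outside their union.

By symmetry we may take $\sigma=1$. Let $c=s+h\ge0$ and apply the lemma to $u=\psi(\vf-c)$, with $\psi(0)=-1$ in the case of medians. Outside the intervals we have $\vf\le c$, so $G_\theta(\vf)\le0$ by~\eqref{neg}. On each $J_k$ the number $c$ is a center, and therefore
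$$
\av{G_\theta(\vf)}{J_k}\le\av{\bar q_h(\vf-s)}{J_k}=\omega_{J_k}(\vf)-1\le0.
$$
The linear term of $\bar q_h$ drops out because $\av{\vf}{J_k}=c$ in case~(M) and $h=1$ in case~(C).
\end{proof}

\begin{Le}\label{cut}
Suppose $\int q_h(t-s)\,d\mu\le0$. Let $\mu'$, $0\le\mu'\le\mu$, be supported in $(-\infty,T]$ and coincide with $\mu$ on $(s,T)$. Then $\int q_h(t-s)\,d\mu'\le0$.
\end{Le}

\begin{proof}
If $T-s\le r_h$, the integrand is non-positive on the support of $\mu'$. Otherwise it is non-negative on $(-\infty,s]\cup[T,\infty)$, which carries $\mu-\mu'$.
\end{proof}

The lemma has two consequences. First, the restriction of an admissible measure to $[-T,T]$ is admissible for $T>\max H$. Second, let $\vf$ be a non-decreasing step function with distribution $\mu$, and let $s$ be its least value on an interval $J$. Then
\begin{equation}\label{local}
\int q_h(t-s)\,d\mu\le0\quad\Longrightarrow\quad\av{\bar q_h(\vf-s)}{J}\le0.
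\end{equation}
Step functions always have finitely many steps.

\begin{St}\label{suff}
Let $\vf$ be a non-decreasing step function with center $0$ and $\omega_I(\vf)\le1$. If its distribution is admissible, then $\|\vf\|\le1$.
\end{St}

\begin{proof}
Let $s$ and $s'$ be the least and the greatest values of $\vf$ on $J$. If $s\ge-1$, then~\eqref{local} with $h=1$ gives $\av{|\vf-s-1|^p}{J}\le1$. The case $s'\le1$ is symmetric. In the remaining case $|\vf|>1$ outside $J$, so $\av{|\vf|^p}{J}\le1$. This settles case~(C) and shows that $\|\vf\|\le2$ in case~(M).

Consider case~(M) and suppose that $N=\|\vf\|^p>1$. An interval shorter than all the steps contains at most one jump, and it can be dilated to the length of the shortest step without changing the distribution. So, by compactness, $N=\omega_J(\vf)$ for some $J$. By symmetry we may assume that $c=\av{\vf}{J}\ge0$. Let $s$ be the least value on $J$ and $h=c-s$. If $h\in H$, then~\eqref{local} gives $N\le1$, a contradiction. It remains to bound $h$ from both sides in terms of $p$; this fixes $H$.

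By the John--Nirenberg inequality, $\av{|\vf-c|^{2p}}{J}\le C$. Since $\av{|\vf-c|^p}{J}>1$, H\"older's inequality yields
$$
\av{(\vf-c)_+}{J}=\av{(\vf-c)_-}{J}\ge1/C'.
$$
Hence $h\ge1/C'$. By the Cauchy--Schwarz inequality, the proportion of $J$ on which $\vf>c$ is also bounded from below.

The interval $J$ does not begin at the left end of $I$. Otherwise monotonicity and $c\ge0$ would force $J=I$, whereas $\omega_I\le1$. Extend $J$ to the left by a short piece on which $\vf=c-h'$, $h'\ge h$. If this piece is the fraction $\eta$ of the new interval, then
$$
(1-\eta)\av{|\vf-c+\eta h'|^p}{J}+\eta(1-\eta)^p(h')^p\le N,
$$
with equality at $\eta=0$. Differentiating at $\eta=0+$, we obtain
$$
(h')^p+h'\av{D(\vf-c)}{J}\le N\le2^p,
$$
where $D$ is the right derivative of $|t|^p$. For $p>1$ the average is at least $-p2^{p-1}$. For $p=1$ the left-hand side equals $2h'$ times the proportion of $J$ on which $\vf\ge c$. In both situations $h\le h'\le C$.
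\end{proof}

\subsection{Majorants}\label{s22}

\begin{Le}\label{weak}
Let~\eqref{maj} be a majorant of $f$. If $\mu$ is admissible and $\int f\,d\mu$ is defined, then $\int f\,d\mu\le\int P\,d\mu$.
\end{Le}

\begin{proof}
For compactly supported $\mu$ this follows from Fubini's theorem. In general, restrict $\mu$ to $[-T,T]$ and let $T\to\infty$.
\end{proof}

\begin{Le}\label{slater}
For every $T>0$ there is a finitely supported admissible measure $\lambda_T$ such that $\int G_\theta\,d\lambda_T\le-1$ for all $\theta\in\Theta_T$.
\end{Le}

\begin{proof}
Let $\tau=\frac12\min H$ and $\lambda=\sum_{|n|\le M}\eta^{|n|}\delta_{n\tau}$, where $M\tau\ge T+\max H$. Take $\theta=(1,s,h)$ and let $j\ge0$ be the integer part of $(s+h)/\tau$. By~\eqref{neg}, the atoms with $n\le j$ give non-positive contributions to $\int G_\theta\,d\lambda$. This disposes of the case $j>M$.

Let $j\le M$. Since $h/2\le j\tau-s\le h$, convexity gives $G_\theta(j\tau)\le-\frac12$. Also $G_\theta((j+i)\tau)\le Ci^p$ for $i\ge1$. Thus, for small $\eta$,
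$$
\int G_\theta\,d\lambda\le\eta^j\Big(-\frac12+C\sum_{i\ge1}i^p\eta^i\Big)\le-\frac{\eta^M}4.
$$
The case $\sigma=-1$ is symmetric, and we take $\lambda_T=4\eta^{-M}\lambda$.
\end{proof}

\begin{Th}\label{Ta}
Let $p\ge1$, let $f$ be a Borel function, and let $0<z<1$. In both cases,
$$
\B(z)=\min\{\alpha+\gamma z\mid\ \text{\textup{\eqref{maj}} is a majorant of }f\},
$$
where the minimum of the empty set is $+\infty$. The supremum defining $\B(z)$ may be restricted to non-decreasing step functions.
\end{Th}

\begin{proof}
By Statement~\ref{nec} and Lemma~\ref{weak}, $\B(z)\le\alpha+\gamma z$ for every majorant.

Let $V(y_1,y_2)$ be the supremum of $\int f\,d\mu$ over finitely supported admissible probability measures with $\int\psi\,d\mu=y_1$ and $\int|t|^p\,d\mu=y_2$. This is a concave function on a convex set, with values in $(-\infty,+\infty]$. By Statement~\ref{suff}, $V(0,z)\le\B(z)$. It suffices to assume that $V(0,z)$ is finite and to find a majorant with $\alpha+\gamma z=V(0,z)$.

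The point $(0,z)$ is interior to the domain of $V$. Indeed, $\delta_t$ is admissible for small $|t|$, because $r_h-h$ is bounded away from zero on $H$. The domain also contains $(0,1)$. To see this, choose a non-decreasing function with values $0$ and $1$ that maximizes $\omega_I$ among such functions. It satisfies $\|\vf\|^p=\omega_I(\vf)$, and it remains to center and normalize it.

Therefore $V$ has a supporting affine function $\alpha+\beta y_1+\gamma y_2$ at $(0,z)$. Let $P$ be as in~\eqref{maj} and $g=f-P$; in the case of medians we put $g(0)=f(0)-\alpha+|\beta|$. Then $\int g\,d\mu\le0$ for all finitely supported admissible $\mu$. In particular, $C_T\df-\int g\,d\lambda_T\ge0$.

Let $X$ be the set of all finitely supported probability measures on $[-T,T]$, and let $Y$ be the set of non-negative measures on $\Theta_T$ of mass at most $C_T$. For $\mu\in X$ put $m=\max_{\Theta_T}(\int G_\theta\,d\mu)_+$. The measure $\mu+m\lambda_T$ is admissible, whence
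$$
\int g\,d\mu\le C_Tm=\max_{\nu\in Y}\iint G_\theta\,d\mu\,d\nu.
$$
Both sets are convex and $Y$ is weak-$*$ compact. The expression $\int g\,d\mu-\iint G_\theta\,d\mu\,d\nu$ is affine in each variable and continuous in $\nu$. By the minimax theorem~\cite{Fan}, a single $\nu_T\in Y$ serves all $\mu\in X$. This means that $g\le\int G_\theta\,d\nu_T$ on $[-T,T]$.

Fix $S$. For large $T$ we may integrate the last inequality against $\lambda_S$, which gives $\nu_T(\Theta_S)\le C_S$. Hence $\nu_T$ converges vaguely to some $\nu$ along a sequence $T\to\infty$. For each $t$ the function $\theta\mapsto G_\theta(t)$ is continuous and compactly supported. Thus $g\le\int G_\theta\,d\nu$ on $\R$.
\end{proof}

\begin{Rem}\label{alladm}
By the theorem and Lemma~\ref{weak}, $\int f\,d\mu\le\B(z)$ for every admissible probability measure with $\int\psi\,d\mu=0$ and $\int|t|^p\,d\mu=z\in(0,1)$, provided the integral is defined. Mixing the distribution of a test function with $\delta_0$, we get $z\B(1)+(1-z)f(0)\le\B(z)$.
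\end{Rem}

\section{Staircases}

In Sections~\ref{s31} and~\ref{s32} we work in case~(C). We first list the extreme distributions and then give a procedure that produces the measure $\nu$. We write $q=q_1$ and $k=k_1$. Thus $q(y)=|y-1|^p-1$ for $y\ge0$, $r_1=2$, and $\kappa_1=p$.

\subsection{Decomposition into staircases}\label{s31}

\begin{Def}
Let $n\ge2$ and let the points $-1=t_0<t_1<\dots<t_n$ satisfy
$$
t_i-t_{i-1}<2\quad(1\le i<n),\qquad t_n-t_{n-1}\le2<t_n-t_{n-2}.
$$
Define
\begin{equation}\label{rec}
m_n=1,\qquad m_i=\frac{1}{|q(t_i-t_{i-1})|}\sum_{j>i}m_j\,q(t_j-t_{i-1}),\quad i=n-1,\dots,1.
\end{equation}
The measure $\sum_{i=1}^nm_i\delta_{t_i}$, normalized to have mass one, is called a \emph{right staircase}. We also count the measures $\delta_t$, $|t|\le1$, as right staircases. \emph{Left staircases} are their mirror images.
\end{Def}

For a measure $\mu$ write $R(s)=\int q(t-s)\,d\mu(t)$. Let $\mathcal K_+$ be the cone of finitely supported non-negative measures on $[-1,\infty)$ such that $R\le0$ on $[-1,\infty)$. Such measures are admissible, since
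\begin{equation}\label{other}
q(-t-s)\le0\quad\text{for}\quad s,t\ge-1.
\end{equation}
The function $R$ is convex between consecutive atoms. So it suffices to check $R\le0$ at the atoms and at $-1$.

\begin{Le}
Every right staircase belongs to $\mathcal K_+$.
\end{Le}

\begin{proof}
The recursion says that $R(t_0)=\dots=R(t_{n-2})=0$. Also $R(t_{n-1})\le0$ and $R(t_n)=0$. It remains to see that the masses are non-negative. Clearly, $m_{n-1}>0$. Let $i\le n-2$ and suppose that $m_j\ge0$ for $j>i$. The function $s\mapsto\sum_{j>i}m_jq(t_j-s)$ is convex for $s\le t_{i+1}$, vanishes at $t_i$, and is non-positive at $t_{i+1}$. Hence it is non-negative at $t_{i-1}$, that is, $m_i\ge0$.
\end{proof}

\begin{Prop}\label{dec}
Every finitely supported admissible measure $\mu$ with $\int(|t|^p-1)\,d\mu\le0$ is a finite combination of staircases with non-negative coefficients.
\end{Prop}

\begin{proof}
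The assumption means that
\begin{equation}\label{cap}
\int_{|t|>1}(|t|^p-1)\,d\mu\le\int_{|t|<1}(1-|t|^p)\,d\mu.
\end{equation}
If $\mu$ has no atoms in $(1,\infty)$, put $\mu_+=0$. Otherwise collect the mass of $\mu$ from right to left, splitting an atom if necessary, until the collected measure $\mu_+\neq0$ satisfies $\int(|t|^p-1)\,d\mu_+=0$. By~\eqref{cap}, this happens at a point $v\in(-1,1)$. Define $\mu_-$ symmetrically. Again by~\eqref{cap}, $\mu_++\mu_-\le\mu$. The remainder is a combination of the measures $\delta_t$, $|t|\le1$.

The function $R$ of $\mu_+$ coincides with that of $\mu$ on $[v,\infty)$, vanishes at $-1$, and is convex on $[-1,v]$. Thus $\mu_+\in\mathcal K_+$. By symmetry, it remains to decompose a measure in $\mathcal K_+$.

We argue by induction on the number of atoms. An atom at $-1$ can be split off, so let the atoms be $t_1<\dots<t_n$ with $t_1>t_0=-1$. The inequality $R(t_{n-1})\le0$ gives $t_n-t_{n-1}\le2$, which settles the case $n=1$. For $n\ge2$, the elements of $\mathcal K_+$ carried by these points form the polyhedral cone
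$$
\{m\in[0,\infty)^n\mid\ R(t_i)\le0,\ i=0,\dots,n-2\}.
$$
It is generated by its extreme rays. A ray with a zero coordinate is covered by the induction hypothesis. On any other extreme ray all $n-1$ inequalities must be equalities. The equality $R(t_{i-1})=0$, $i<n$, forces $t_i-t_{i-1}<2<t_n-t_{i-1}$, because its terms cannot all have the same sign. So this ray is spanned by a right staircase.
\end{proof}

\begin{Th}\label{Tb}
In case~\textup{(C)}, for every $p\ge1$, every Borel $f$, and $0<z<1$,
$$
\B(z)=\sup\int f\,d\mu,
$$
where $\mu$ runs over the convex combinations of at most three staircases such that $\int\psi\,d\mu=0$ and $\int|t|^p\,d\mu=z$.
\end{Th}

\begin{proof}
Each such $\mu$ is the distribution of a test function by Statement~\ref{suff}. Conversely, by Theorem~\ref{Ta} we need only consider step functions, and their distributions are convex combinations of staircases by Proposition~\ref{dec}. Keep these staircases and maximize $\int f\,d\mu$ over their coefficients. This is a linear program with three equality constraints. Its maximum is attained at a point with at most three non-zero coordinates.
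\end{proof}

\subsection{Algorithm}\label{s32}

Let $g$ be a locally bounded Borel function on $[0,\infty)$, extended by zero to the negative half-line. Denote by $\conv N$ the largest convex minorant of $N$ on $\R$. Put
\begin{equation}\label{iter}
N_0=-\sum_{n\ge0}p^{-n-1}k^{*n}*g,\qquad N_{j+1}=\frac1p\big(k*\conv N_j-g\big).
\end{equation}
The series converges locally uniformly, since $\int e^{-\lambda y}k(y)\,dy<p$ for large $\lambda$. Its sum satisfies $pN_0=k*N_0-g$. We stop as soon as some $N_j$ takes a negative value. If this never happens, we say that $g$ \emph{passes the test}.

\begin{Le}\label{test}
The function $g$ passes the test if and only if $g\le q*\nu$ for some non-negative Radon measure $\nu$ on $[0,\infty)$. In this case one may take $\nu=(\lim_j\conv N_j)''$.
\end{Le}

\begin{proof}
The measures in question are the second derivatives of the convex functions $M$ that vanish on $(-\infty,0]$. Since $q''=k-p\delta_0$, the inequality $g\le q*M''$ reads
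\begin{equation}\label{sub}
pM\le k*M-g.
\end{equation}
Suppose such an $M$ exists. Iterating~\eqref{sub}, we get $M\le N_0$. If $M\le N_j$, then $M\le\conv N_j$, and $M\le N_{j+1}$ because $k\ge0$. As $M\ge0$, the test is passed.

Conversely, let all $N_j$ be non-negative. We have $N_1\le N_0$, and by induction the sequence $N_j$ decreases. So the functions $\conv N_j$ decrease to a convex $M\ge0$ vanishing on $(-\infty,0]$. Passing to the limit in $pM\le pN_{j+1}=k*\conv N_j-g$, we obtain~\eqref{sub}.
\end{proof}

\begin{Th}\label{Talg}
In case~\textup{(C)}, let $p\ge1$, let $f$ be Borel and locally bounded, and let $0<z<1$. Then $\B(z)$ is the minimum of $\alpha+\gamma z$ over those $P=\alpha+\beta\psi+\gamma|t|^p$ for which both functions
$$
y\mapsto(f-P)(y-1)\qquad\text{and}\qquad y\mapsto(f-P)(1-y),\qquad y\ge0,
$$
pass the test~\eqref{iter}. For $p=1$ we set $P(0)=\alpha-|\beta|$.
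\end{Th}

\begin{proof}
If~\eqref{maj} is a majorant, then by~\eqref{other} the terms with $\sigma=-1$ may be dropped on $[-1,\infty)$. So the first function passes the test by Lemma~\ref{test}, and the second passes by symmetry. Conversely, if both pass, then $f-P$ has a non-positive integral against every staircase. Theorem~\ref{Tb} then gives $\B(z)\le\alpha+\gamma z$. It remains to apply Theorem~\ref{Ta}.
\end{proof}

\subsection{Examples}

\paragraph{Example 1. Medians and convex functions.}
Consider case~(C) with $p=1$, and let $f$ be convex. Put $U_\pm(s)=\int(\pm t-s)_+\,d\mu$. By~\eqref{convform}, admissibility means that $2U_\pm(s+1)\le U_\pm(s)$ for $s\ge-1$. Since $U_\pm$ is convex, $U_\pm\le U_\pm(0)\Lambda$ on $[0,\infty)$, where $\Lambda$ interpolates the values $\Lambda(n)=2^{-n}$ linearly. With $f_\pm(t)=f(\pm t)$ we have
$$
\int f\,d\mu=f(0)+\sum_\pm\Big(f_\pm'(0+)U_\pm(0)+\int_{(0,\infty)}U_\pm\,df_\pm'\Big),\qquad U_+(0)+U_-(0)=z.
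$$
The measure
\begin{equation}\label{geom}
\Big(1-\frac z2\Big)\delta_0+z\sum_{n\ge1}2^{-n-1}\delta_n
\end{equation}
is admissible, has median $0$, and satisfies $U_+=z\Lambda$ on $[0,\infty)$. Using also its mirror image and Remark~\ref{alladm}, we find
$$
\B(z)=f(0)+z\max_\pm\sum_{n\ge1}2^{-n-1}\big(f(\pm n)-f(0)\big),\qquad0<z<1.
$$
In particular, the sharp bound for $\av{e^{\vf-c_I}}{I}$ on the ball of radius $\eps<\log2$ is $1/(2-e^\eps)$.

\paragraph{Example 2. The decomposition fails in case~(M).}
By Proposition~\ref{dec}, in case~(C) the distributions of test functions with values in a given finite set form a polytope. This is false in case~(M). Let $p=1$, and let a non-decreasing $\vf$ with average $\frac14$ take the values $0,\frac12,\frac32,\frac52$. Denote the masses of the last three values by $u,v,w$, so that $u+3v+5w=\frac12$.

On an interval where $\vf>0$ the values differ by at most $2$, and the oscillation is at most $1$. By~\eqref{local} and~\eqref{convform}, the same bound holds on the other intervals if $2hU(h)\le U(0)=\frac14$ for all $h>0$. This inequality is trivial for $h\le\frac12$, and for $h\ge\frac12$ it is necessary by Statement~\ref{nec}. The maximum of $2hU(h)$ over $h\ge\frac12$ equals $(3v+5w)^2/(8(v+w))$. Thus
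$$
\|\vf\|\le1\quad\Longleftrightarrow\quad(3v+5w)^2\le2(v+w).
$$
The arc of the bounding parabola with $0<v<w$ lies in the region $u>0$. So there is a continuum of extreme distributions with the same four atoms.

\section{Growth at infinity}

In this section we treat both cases together. Section~\ref{s41} contains a tail estimate and the existence of optimizers. Sections~\ref{s42} and~\ref{s43} show how strongly an admissible measure can concentrate far from the origin, which leads to the finiteness criterion.

\subsection{Tails and optimizers}\label{s41}

Put $a=1$ in case~(C) and $a=1/b$ in case~(M). Write $K=K_a$ and $m(h)=\int e^{-by}K_h(y)\,dy$.

\begin{Le}\label{mh}
We have $m(a)=1$, and $m(h)\le1-c_0(h-a)^2$ on $H$ for some $c_0>0$.
\end{Le}

\begin{proof}
Let $\mu$ have density $be^{-bt}$ on $(0,\infty)$. By~\eqref{convform}, $\int q_h\,d\mu=\kappa_h(m(h)-1)/b$. The function $A(r)=\int_0^\infty|y-r|^pe^{-y}\,dy$ satisfies $A'=r^p-A$ for $r>0$.

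In case~(C), $b^p=\min A$. At the minimum point $A(r)=r^p$, so $r=b$. Hence $\int q_1\,d\mu=b^{-p}A(b)-1=0$.

In case~(M), $b^p=A(1)$. With $r=bh$ and $E(r)=rA(r)+(1-r)r^p$, direct calculation gives
$$
\int q_h\,d\mu=\frac1r\Big(\frac{E(r)}{E(1)}-1\Big),\qquad E'(r)=(1-r)\big(A(r)-r^p+pr^{p-1}\big).
$$
The last factor is positive, because $|y-r|^p\ge r^p-pr^{p-1}y$, strictly for $y>r$. The claim follows since $H$ is compact.
\end{proof}

\begin{Le}\label{tail}
Let $\mu$ be a compactly supported admissible measure with $\int(1+|t|^p)\,d\mu\le2$. Then $w=U-K\star U$ is non-negative on $[0,\infty)$, and
$$
\int_0^\infty w(s)e^{bs}\,ds\le C,\qquad\mu\{|t|>s\}\le Ce^{-bs}\quad(s\ge0),
$$
where $C$ depends only on $p$.
\end{Le}

\begin{proof}
Non-negativity follows from~\eqref{convform}. Let $\Pi(y)=\int_y^\infty e^{-b(r-y)}K(r)\,dr$. Since $m(a)=1$, Fubini's theorem gives
$$
Z(s)\df\int_s^\infty w(t)e^{bt}\,dt=e^{bs}\int_0^\infty U(s+y)\Pi(y)\,dy.
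$$
We have $\Pi(y)\le C(1+y)^{p-2}$, and for $p=1$ the function $\Pi$ has compact support. So $Z(0)\le C$ by the moment bound. As $Z$ and $U$ decrease, $e^{bs}U(s+1)\int_0^1\Pi\le Z(0)$. Finally, $\mu\{t>s+2\}\le U(s+1)$, and the left tail is symmetric.
\end{proof}

By truncation, the tail estimate holds for the distribution of any test function. In case~(M) with $p\le2$ it goes back to~\cite{Kor,Sl}.

\begin{Prop}\label{opt}
Let $f$ be upper semicontinuous and $f(t)\le Ce^{b'|t|}$ with $b'<b$. Then for every $z\in[0,1]$ the supremum $\B(z)$ is attained, and $\B(1)=\lim_{z\to1}\B(z)$.
\end{Prop}

\begin{proof}
Let $z_n\in(0,1)$ tend to $z$. The numbers $\B(z_n)$ are bounded above by the tail estimate. By Theorem~\ref{Ta} there are non-decreasing test functions with $\omega_I(\vf_n)=z_n$ and $\av{f(\vf_n)}{I}\ge\B(z_n)-1/n$. By Helly's theorem and the tail estimate, every subsequence has a further subsequence converging a.e.\ and in $L^p$. The limit $\vf$ is a test function with $\omega_I(\vf)=z$. The functions $e^{b'|\vf_n|}$ are uniformly integrable. So, for a suitable subsequence, Fatou's lemma gives $\av{f(\vf)}{I}\ge\limsup\B(z_n)$.

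For $0<z<1$ take $z_n=z$. For $z=1$ combine this with the inequality $\B(1)\le\liminf\B(z_n)$, which follows from Remark~\ref{alladm}. The case $z=0$ is trivial.
\end{proof}

\subsection{Upper bound for concentration}\label{s42}

\begin{Prop}\label{upper}
Let $p>1$, and let $L\ge0$ be a Lipschitz function in $L^2(\R)$. Then $\av{L^2(\vf)e^{b|\vf|}}{I}$ is bounded uniformly over all test functions.
\end{Prop}

\begin{proof}
The function $L$ is bounded. After multiplying it by a constant, we may assume that $L\le1$ and $|L'|\le\frac14$. By symmetry and truncation it suffices to bound $\int_3^\infty L^2e^{by}\,d\mu(y)$ for $\mu$ as in Lemma~\ref{tail}.

Since $p>1$, the function $K(y)e^{-by/2}$ lies in $L^1\cap L^r$ for some $r>1$. By Young's inequality, $K^{*n}(y)\le Ce^{by/2}$ for some $n$. Put
$$
W=U-K^{*n}\star U=\sum_{j=0}^{n-1}K^{*j}\star w.
$$
By Lemma~\ref{tail}, $W\ge0$ on $[0,\infty)$ and $\int_0^\infty We^{bs}\,ds\le C$. The same lemma shows that, for $s\ge0$, the measure $\mu-W''$ has density $\int K^{*n}(t-s)\,d\mu(t)\le Ce^{-bs}$. Testing this on a smooth bump, we obtain
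\begin{equation}\label{conc}
e^{bt}\mu[t-\ell,t+\ell]\le C\ell+\frac C{\ell^2}\int_{t-2\ell}^{t+2\ell}W(y)e^{by}\,dy,\qquad t\ge2,\quad0<\ell\le1.
\end{equation}
If $|t-y|\le\frac12L(y)$, then $L(t)\ge\frac78L(y)$. Hence $L^2(y)\le C\int L(t)\chi_{\{|y-t|\le L(t)\}}\,dt$. Integrate this against $e^{by}\,d\mu(y)$ and use~\eqref{conc} with $\ell=L(t)$:
$$
\int_3^\infty L^2e^{by}\,d\mu\le C\int L^2+C\int_0^\infty W(y)e^{by}\bigg(\int_{|y-t|<2L(t)}\frac{dt}{L(t)}\bigg)dy.
$$
In the inner integral $\frac23L(y)\le L(t)\le2L(y)$, so it does not exceed $12$.
\end{proof}

\subsection{Measures with large atoms}\label{s43}

\begin{Prop}\label{atoms}
Let $p>1$. Consider finitely many disjoint intervals $(t_i,t_i+\ell_i)$ with $t_i>1$ and $\sum\ell_i^3\le1$. There is an admissible measure $\mu$ such that
$$
\int(1+|t|^p)\,d\mu\le C,\qquad\mu\{t_i\}\ge C^{-1}\ell_ie^{-bt_i},
$$
where $C$ depends only on $p$.
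\end{Prop}

\begin{proof}
Put $\tilde K_h(y)=e^{-by}K_h(y)$. We look for a convex function $U=e^{-bs}V$ with corners at the points $t_i$ such that
\begin{equation}\label{super}
\tilde K_h\star V\le V\quad\text{for all }h\in H.
\end{equation}
We start from $1$ plus small parabolic bumps. Then we add two corrections, one for the singular part of the kernel and one for the rest.

Since $p>1$, there is a compactly supported function $S\ge0$ with $\int S\le\frac14$ such that
$$
\tilde K_h(y)\le S(y-h)+C_1e^{-by/2},\qquad y>0,\quad h\in H.
$$
For a small $\eta>0$ define
\begin{align*}
v_0(s)&=\frac\eta2\sum_i\big((s-t_i)(t_i+\ell_i-s)\big)_+,\\
v_{n+1}(s)&=\max_{h\in H}\Big(S\star v_n(s+h)-2^{-n-1}c_0(h-a)^2\Big).
\end{align*}
These functions are non-negative, Lipschitz, and compactly supported. By induction, $v_n\le4^{-n}\eta$ and $v_n''\ge-4^{-n}\eta$ in the sense of distributions.

We estimate their integrals. For $W=S\star v_n$ we have
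$$
\|W\|_1\le\tfrac14\|v_n\|_1,\qquad\int(W')^2=-\int W\,dW'\le4^{-n}\eta\|W\|_1.
$$
Let $M$ be the uncentered Hardy--Littlewood maximal function of $W'$. Then $W(s+h)\le W(s+a)+|h-a|M(s+a)$, whence
$$
v_{n+1}(s)\le W(s+a)+2^nc_0^{-1}M^2(s+a).
$$
The maximal theorem in $L^2$ gives $\|v_{n+1}\|_1\le(1+C\eta)\|W\|_1\le\frac12\|v_n\|_1$ if $\eta$ is small. Also $\|v_0\|_1\le\eta\sum\ell_i^3\le\eta$. Thus $v=\sum v_n$ satisfies
\begin{equation}\label{v}
\|v\|_1\le2\eta,\qquad v''\ge\frac\eta2\sum_i\ell_i\delta_{t_i}-2\eta,\qquad S\star v(s+h)\le v(s)+c_0(h-a)^2.
\end{equation}
For each $s$, the function $t\mapsto v(t)+\eta(t-s)^2$ is convex and non-negative, and its integral over $[s-2,s+2]$ is at most $C\eta$. Consequently, $v+|v'|\le C\eta$.

Put $\zeta(s)=\int_\R e^{-b|y|/2}v(s+y)\,dy$. Lemma~\ref{mh} and~\eqref{v} yield
$$
\tilde K_h\star(1+v)\le1+v+C_1\zeta.
$$
Let $Y(s)=C_2\int_s^\infty\zeta$. This function is non-negative and decreasing. Since $|\zeta'|\le\frac b2\zeta$, we have $Y(s)-Y(s+1)\ge C_2e^{-b/2}\zeta(s)$. The kernel $\tilde K_h$ has total mass at most $1$, and its mass on $(1,\infty)$ is bounded from below for $h\in H$. So $\tilde K_h\star Y\le Y-C_1\zeta$ for a large $C_2$ depending only on $p$. Therefore $V=1+v+Y$ satisfies~\eqref{super}.

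Next, $Y+|Y'|+|Y''|\le C\eta$. Fix $\eta$ so small that
$$
U''=e^{-bs}(V''-2bV'+b^2V)\ge\frac\eta2\sum_i\ell_ie^{-bt_i}\delta_{t_i}.
$$
Let $\mu_0$ be the restriction of $U''$ to $(1,\infty)$. Since $U+|U'|\le Ce^{-bs}$, we have $\int(1+|t|^p)\,d\mu_0\le C$ and $U(s)=\int(t-s)_+\,d\mu_0$ for $s\ge1$. By~\eqref{convform} and~\eqref{super}, $\int G_\theta\,d\mu_0\le0$ if $\sigma=1$ and $s\ge1$. For $\sigma=-1$ this holds by~\eqref{neg}. For the remaining $\theta$, which lie in $\Theta_1$, the integral is at most $C$. So $\mu=\mu_0+C\lambda_1$ is as required.
\end{proof}

\begin{Th}\label{Tc}
Let $p>1$ and let $f\ge0$ be a Borel function. In both cases the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\B(z)<\infty$ for some $z\in(0,1)$;
\item[\textup{(ii)}] $\B$ is bounded on $[0,1]$;
\item[\textup{(iii)}] $f(t)\le L^2(t)e^{b|t|}$ for all $t$, where $L$ is a Lipschitz function in $L^2(\R)$.
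\end{enumerate}
\end{Th}

\begin{proof}
Proposition~\ref{upper} shows that (iii) implies (ii), and (ii) clearly implies (i).

Assume (i) and put $r(t)=(f(t)e^{-b|t|})^{1/2}$. By Theorem~\ref{Ta}, $f$ has a majorant; in particular, it is locally bounded. Apply Lemma~\ref{weak} to the measure from Proposition~\ref{atoms}. For all families of intervals as in that proposition we get
\begin{equation}\label{pack}
\sum\ell_ir^2(t_i)\le C.
\end{equation}
Taking a single interval of length one, we see that $r$ is bounded on $(1,\infty)$.

Consider the non-empty intervals $(y-r(y),y+r(y))$, $y>1$. By Vitali's lemma there is a disjoint subfamily, with centers $t_i$ and radii $r_i$, such that each of the intervals lies in some $(t_i-5r_i,t_i+5r_i)$ with $r(y)\le2r_i$. If a finite part of this subfamily has $A=\sum r_i^3\ge1$, then~\eqref{pack} with $\ell_i=A^{-1/3}r_i$ gives $A^{2/3}\le C$. Thus $\sum r_i^3<\infty$.

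The Lipschitz function $L_+(t)=\sup_{y>1}(r(y)-|t-y|)_+$ dominates $r$ on $(1,\infty)$, and $\int L_+^2\le40\sum r_i^3$. The ray $(-\infty,-1)$ is symmetric, and $r$ is bounded on $[-1,1]$. This proves~(iii).
\end{proof}

\begin{Rem}
The restriction $p>1$ cannot be dropped. In case~(C) with $p=1$ we have $b=\log2$. Let $f(n)=2^n/n$ at the positive integers and $f=0$ elsewhere. Then (iii) holds with $L(t)=\sup_n(n^{-1/2}-|t-n|)_+$. But the measure~\eqref{geom} and Remark~\ref{alladm} show that $\B(z)=\infty$ for $0<z<1$.
\end{Rem}

\section{The exponential function}

In this section we consider case~(M) with $p>2$ and write down an optimal majorant for the exponential. Recall that $a=1/b$. The function $\tilde K(y)=e^{-by}K(y)$ is a probability density by Lemma~\ref{mh}. Put $u=\sum_{n\ge1}K^{*n}$ and $\tilde u(y)=e^{-by}u(y)$.

\begin{Le}\label{ren}
The function $\tilde u$ is continuous and positive on $[0,\infty)$. Moreover, $\tilde u=c+\rho$, where $c>0$ is a constant and $|\rho(y)|\le Ce^{-\eta y}$ for some $\eta>0$.
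\end{Le}

\begin{proof}
The kernel $K$ is continuous on $[0,\infty)$, so the series converges locally uniformly. Positivity follows from $K(0)>0$ and $K*K>0$ on $(0,\infty)$.

The Laplace transform $F$ of $\tilde K$ is analytic for $\operatorname{Re}\xi>-b$. Integration by parts gives $F(\xi)=O(1/|\xi|)$ for $\operatorname{Re}\xi\ge-b/2$. We have $|F|<1$ on $\{\operatorname{Re}\xi\ge0\}\setminus\{0\}$, and $1-F$ has a simple zero at the origin. So $1-F$ has no other zeros in some half-plane $\operatorname{Re}\xi\ge-\eta$. The transform of $\tilde u-\tilde K$ is $F^2/(1-F)=O(|\xi|^{-2})$. Shifting the contour in the inversion formula to $\operatorname{Re}\xi=-\eta$, we obtain the claim with $c=-1/F'(0)$.
\end{proof}

\begin{Th}\label{Td}
For every $p>2$ there is $\eps_1<b$ such that
$$
C(\eps,p)=\frac{e^{-\eps/b}}{1-\eps/b},\qquad\eps_1\le\eps<b.
$$
\end{Th}

\begin{proof}
The function $\log(1/t)$ on $(0,1)$ has norm $b$; see~\cite{Sl}. Substituting $\frac\eps b\log(1/t)$ into~\eqref{intJN} gives the lower bound.

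For the upper bound we use the variable $y=t+a$. Let $f(y)=e^{\eps y}$, $\delta=b-\eps$, and $\Gamma=\eps^2/\delta$. With convolutions taken on the half-line, define
$$
\nu=\Gamma u-f''-u*f'',\qquad y\ge0.
$$
Since $u=K+K*u$, we have $\nu-K*\nu=\Gamma K-f''$. Further,
\begin{align*}
\frac{e^{-by}\nu(y)}\Gamma&=\tilde u(y)-\delta e^{-\delta y}\Big(1+\int_0^y\tilde u(r)e^{\delta r}\,dr\Big)\\
&=\rho(y)+e^{-\delta y}\Big(c-\delta-\delta\int_0^y\rho(r)e^{\delta r}\,dr\Big).
\end{align*}
For $\delta\le\eta/2$ the second line is at least $e^{-\delta y}(c-C\delta-Ce^{-\eta y/2})$. So there is $y_0$, independent of $\delta$, such that $\nu>0$ on $[y_0,\infty)$ for all small $\delta$. On $[0,y_0]$ the first line equals $\tilde u+O(\delta)$, which is positive for small $\delta$ as well. Thus $\nu>0$ if $\eps$ is close to $b$. The second line also shows that $\int_0^\infty\nu e^{-by}\,dy<\infty$.

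Let $P(y)=\alpha+\beta y+\kappa_a^{-1}\Gamma|y-a|^p$, where $\alpha$ and $\beta$ are chosen so that $P(0)=f(0)$ and $P'(0)=f'(0)$. Put
$$
\Psi=P+\kappa_a^{-1}q_a*\nu.
$$
In the variable $t$ this function has the form~\eqref{maj}. For $y>0$ we have $\Psi''=\Gamma K+K*\nu-\nu=f''$, so $\Psi=f$ there. For $y<0$ the inequality $\nu(0)>0$ gives
$$
P''(y)\ge\Gamma K(0)\ge f''(0)\ge f''(y),
$$
so $\Psi=P\ge f$. Hence $\Psi$ is a majorant.

Let $\mu_0$ have density $be^{-by}$ on $(0,\infty)$. Its mean is $a$, and $\int|y-a|^p\,d\mu_0=1$. Also $\int q_a*\nu\,d\mu_0=0$, by Fubini's theorem and the identity $\int q_a\,d\mu_0=0$. Since $\Gamma>0$, Lemma~\ref{weak} gives, for every test function,
$$
\av{e^{\eps(\vf+a)}}{I}\le\av{P(\vf+a)}{I}\le\int P\,d\mu_0=\int f\,d\mu_0=\frac1{1-\eps/b}.
$$
This is the required upper bound.
\end{proof}

\begin{Rem}
The formula fails for small $\eps$. The function equal to $\pm1$ on the two halves of $I$ has norm
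$$
n_p=2\max_{0\le x\le1}\big(x(1-x)^p+(1-x)x^p\big)^{1/p}.
$$
For $2<p\le3$ we have $n_p\le n_3=1<b$. For $3\le p\le5$ we have $n_p\le2^{2/5}<(12/e-2)^{1/3}\le b$. For $p\ge5$ we have $n_p\le2<44^{1/5}\le b$. So $C(\eps,p)\ge\cosh(\eps/n_p)$ exceeds $e^{-\eps/b}/(1-\eps/b)=1+\eps^2/(2b^2)+O(\eps^3)$ for small $\eps$.
\end{Rem}

\section{Conclusion}

For the norm defined by best constants, the Bellman function of every Borel functional is given, for all $p\ge1$, by the recursion~\eqref{rec}. For the norm defined by averages, the answer in Theorem~\ref{Ta} is exact but less explicit, since the minimum still runs over a measure. Example~2 shows that this difference is real: the masses of an extreme distribution are no longer determined by its support.

Three questions are left open. We have not found the least possible $\eps_1$ in Theorem~\ref{Td}, nor a closed expression for $C(\eps,p)$ below it. We have no explicit finiteness criterion for $p=1$. Finally, the identity $\B(1)=\B(1-)$ has been proved only under the assumptions of Proposition~\ref{opt}; for other $f$ we know only the inequality of Remark~\ref{alladm}.

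\begin{thebibliography}{99}

\bibitem{ASZ} M.~Abdrakhmanov, L.~Slavin, P.~Zatitskii, \emph{Monotone rearrangement in averaging classes}, arXiv:2306.16690.

\bibitem{Dob} E.~Dobronravov, \emph{Structure of minimal locally concave functions}, arXiv:2608.08783.

\bibitem{Fan} K.~Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. USA, vol.~39 (1953), 42--47.

\bibitem{Fe} W.~Feller, \emph{An introduction to probability theory and its applications}, vol.~II, 2nd ed., Wiley, 1971.

\bibitem{IOSVZ} P.~Ivanisvili, N.~N.~Osipov, D.~M.~Stolyarov, V.~I.~Vasyunin, P.~B.~Zatitskiy, \emph{Bellman function for extremal problems in $\BMO$}, Trans. Amer. Math. Soc., vol.~368 (2016), 3415--3468; arXiv:1205.7018.

\bibitem{ISVZ1} P.~Ivanisvili, D.~M.~Stolyarov, V.~I.~Vasyunin, P.~B.~Zatitskiy, \emph{Bellman function for extremal problems in $\BMO$ II: evolution}, Mem. Amer. Math. Soc., vol.~255, no.~1220 (2018); arXiv:1510.01010.

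\bibitem{ISVZ2} P.~Ivanisvili, D.~Stolyarov, V.~Vasyunin, P.~Zatitskii, \emph{Bellman functions on simple non-convex domains in the plane}, arXiv:2305.03523.

\bibitem{JN} F.~John, L.~Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math., vol.~14 (1961), 415--426.

\bibitem{KS} S.~Karlin, W.~J.~Studden, \emph{Tchebycheff systems: with applications in analysis and statistics}, Interscience, 1966.

\bibitem{Kl} I.~Klemes, \emph{A mean oscillation inequality}, Proc. Amer. Math. Soc., vol.~93 (1985), 497--500.

\bibitem{Kor} A.~A.~Korenovskii, \emph{On the connection between mean oscillation and exact integrability classes of functions}, Math. USSR-Sbornik, vol.~71 (1992), 561--567.

\bibitem{Ler} A.~K.~Lerner, \emph{The John--Nirenberg inequality with sharp constants}, C. R. Math., vol.~351 (2013), 463--466.

\bibitem{Sl} L.~Slavin, \emph{The John--Nirenberg constant of $\BMO^p$, $1\le p\le2$}, arXiv:1506.04969.

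\bibitem{SV} L.~Slavin, V.~Vasyunin, \emph{The John--Nirenberg constant of $\BMO^p$, $p>2$}, Algebra i Analiz, vol.~28, no.~2 (2016), 72--96; arXiv:1601.03848.

\bibitem{SZ} D.~M.~Stolyarov, P.~B.~Zatitskiy, \emph{Theory of locally concave functions and its applications to sharp estimates of integral functionals}, Adv. Math., vol.~291 (2016), 228--273; arXiv:1412.5350.

\end{thebibliography}
\end{document}
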